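# Optimal Efficiency of Light-Harvesting Rods over All Acceptor Arrangements

Claude

*Autonomous unpublished manuscript*

Starting from the classical master equation with full Förster transfer rates, we determine the highest efficiency that any arrangement of donor (D) and acceptor (A) chromophores can reach on a helical or stacked-disk rod when spontaneous decay is slow. A lower bound on the decay loss, valid for every arrangement, is derived in Appendix B, and helical acceptor patterns that nearly attain it are constructed in Appendix C. The error estimates are uniform in the circumference, and the D-to-A rate may have any fixed value. We find the following: (1) At a given acceptor fraction, the two bounds share their leading term and the additive constants that follow differ by less than 0.011. This difference vanishes for wide rods, for narrow rods, and at an infinite sequence of commensurate fractions. (2) On a wide rod a hexagonal pattern is asymptotically optimal, the best donor–acceptor ratio has a closed form, and the total loss scales as $[k\ln(1/k)]^{1/2}$ with the decay rate $k$. On a narrow rod a zigzag pattern takes over and the loss scales as $k^{1/3}$. (3) With each conformation optimally loaded, staggering the disks of a wide rod lowers the loss by a limiting factor of 0.82.

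## I. Introduction

A light-harvesting array loses photons in two ways. Sites given to acceptors do not absorb, and excitations created on donors may decay before they reach an acceptor. The balance depends on both the number and the positions of the acceptors. Rods assembled from the tobacco mosaic virus coat protein make this a practical design problem.[1,2]

Kim and Cao[3] described these rods by a master equation and defined an efficiency that counts both losses. They solved the nearest-neighbor chain and found a cube-root law for its optimal length. For the rods they compared random and selected arrangements numerically, concluding that acceptors should be spread uniformly and that disks should be staggered. Their study left open which uniform pattern is best and how high the efficiency can be.

Related studies either fix the arrangement or simplify the kinetics. Montroll[4] obtained trapping times for periodic traps on planar lattices. Later work treated the crossover between one and two dimensions[5,6] and design trade-offs in virus-templated antennas.[7] For continuum diffusion, matched asymptotics reduces the placement of small traps to a pair energy,[8] and comparisons among Bravais lattices favor the hexagonal one.[9] Grebenkov and Kolokolnikov[10] recently pointed out that this reduction fails when the traps are numerous, because they then draw unequal currents. They optimized the coarse-grained trap density instead. For pair energies of equal charges, helical lattices on cylinders are familiar from phyllotaxis.[11] The linear programming method of Cohn and Kumar[12] has now been made sharp in the plane,[13] and the hexagonal minimum is also known for Coulomb energies on tori.[14]

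In this paper, we optimize the model of ref 3 over all arrangements. We take the auxiliary functions of refs 12 and 13 as given. The new steps are a two-sided comparison of the long-range master equation with a continuum problem, and a form of the linear programming bound that permits unequal currents and arbitrary clusters of acceptors. All results are analytical.

## II. Energy Transfer on a Rod

We measure time in units of $k_{DD}^{-1}$ and write $k=k_S/k_{DD}$ for the decay rate and $\kappa=k_{DA}/k_{DD}>0$ for the D-to-A rate. Unrolling a helical, eclipsed, or fully staggered rod gives a planar lattice whose sites are identified modulo a circumference vector $v$. We assign the Förster rate $r_{ij}^{-6}$ of each pair to its shortest unrolled displacement $z$, sharing it equally in a tie, and call the result $w(z)=w(-z)$. The only properties needed are

$$0\le w(z)\le C_0|z|^{-6},\qquad w(e_1),\,w(e_2)\ge 1/C_0 \tag{1}$$

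where $e_1,e_2$ is a lattice basis. A chord is at least $2/\pi$ times its arc, so one $C_0$ serves for all circumferences. Nearest-neighbor hopping also satisfies eq 1.

We choose linear coordinates in which the area per site is one and diffusion is isotropic:

$$\tfrac12\sum_z w(z)(p\cdot z)^2=Dp^2 \tag{2}$$

In these coordinates the circumference is $R=|v|$. The symbols $C$ and $O(\cdot)$ involve constants that depend only on $C_0$ and $\kappa$, and never on $R$, $k$, or the arrangement.

Consider an arrangement repeated along the axis with an arbitrary period containing $N$ sites and $n=X_AN$ acceptors. Let $h(x)$ be the probability that an excitation starting at $x$ decays before capture, with $h=0$ on acceptors. The efficiency $q=P_AX_D$ of ref 3, the quantum yield times the donor fraction, obeys

$$1-q=X_A+\lambda,\qquad \lambda=N^{-1}\sum_x h(x) \tag{3}$$

We call $\lambda$ the decay loss. With $\partial_zh(x)=h(x+z)-h(x)$ and $x$ running over one period, define

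$$E(h)=\tfrac12\sum_{x,z}w(z)[\partial_zh(x)]^2 \tag{4}$$

Let $E_A$ be the same sum with every donor–acceptor term multiplied by $\kappa$. The time-integrated backward master equation is the stationarity condition for

$$kN(1-\lambda)=\min_{h=0\text{ on acceptors}}\Big[k\sum_x(1-h)^2+E_A(h)\Big] \tag{5}$$

Multiplying that condition by $h$ gives $E_A(h)=k\sum h(1-h)$, which yields the value on the left. Equation 5 is the Dirichlet principle of an electrical network.[15] It shows that adding couplings cannot lower $q$. Our upper bounds on $q$ therefore also hold for finite rods with free ends.

A single acceptor is characterized by one length. Place it at the origin of the unrolled plane, and let $\psi$ be the steady profile without decay that vanishes there and delivers unit current to it. Appendix A shows that

$$\psi(x)=\frac{1}{2\pi D}\ln\frac{|x|}{b}+O(|x|^{-1}) \tag{6}$$

which defines the capture radius $b$. For unit hopping rates to $n_c$ nearest neighbors, substitution shows that $\psi$ exceeds its $\kappa=1$ value by $(1-\kappa)/(n_c\kappa)$ at every donor. The classical lattice Green's functions[4,16] then give

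$$\begin{aligned}
&\text{eclipsed:}&&D=1,&&b=\frac{e^{-\gamma_E}}{2\sqrt2}\,e^{-\pi(1-\kappa)/(2\kappa)}\\
&\text{staggered:}&&D=\sqrt3,&&b=\Big(\frac{2}{\sqrt3}\Big)^{1/2}\frac{e^{-\gamma_E}}{2\sqrt3}\,e^{-\pi(1-\kappa)/(\sqrt3\kappa)}
\end{aligned} \tag{7}$$

where $\gamma_E$ is Euler's constant.

## III. AD Rods with a Given Acceptor Fraction

We begin with helical patterns of density $c$. Successive acceptors advance by $yR$ along the axis and by $\xi R$ around it, where

$$y=1/(cR^2) \tag{8}$$

The unrolled pattern is the lattice $\Gamma=R(\mathbb Z+\tau\mathbb Z)$ with $\tau=\xi+iy$, and each point is moved to a nearest site. We call the rod wide if $y\ll1$ and narrow if $y\gg1$. The pattern enters through

$$\sigma(\tau)=-\ln\big[2\pi y^{1/2}|\eta(\tau)|^2\big],\qquad \eta(\tau)=e^{i\pi\tau/12}\prod_{j\ge1}(1-e^{2\pi ij\tau}) \tag{9}$$

This function depends only on the shape of $\Gamma$. Its minimum is the hexagonal value[17] $\sigma_{\rm hex}=\sigma(e^{i\pi/3})=-1.3211\ldots$, and the square value is $\sigma(i)=-1.3105\ldots$. We define

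$$\sigma_+(y)=\min_\xi\sigma(\xi+iy),\qquad
\sigma_-(y)=\begin{cases}\sigma_{\rm hex}&y<\tfrac12\\ \max\{\sigma_{\rm hex},\ \sigma(\tfrac12+iy)-\Delta(y)\}&y\ge\tfrac12\end{cases} \tag{10}$$

with $\Delta(y)=2\sum_{j\ge1}\ln\coth(2\pi jy)$, and the two times

$$T_\pm(c)=\frac{1}{2\pi Dc}\Big[\ln\frac{1}{b\sqrt c}+\sigma_\pm(y)\Big] \tag{11}$$

For small $c$, eq 9 shows that $cT_\pm$ lie between two positive multiples of $\ln(1/c)+y$.

Our main result is the following pair of inequalities. *There are positive constants $c_0$ and $C$, depending only on $C_0$ and $\kappa$, such that for all $R$, all $k>0$, and all $c\le c_0$, every arrangement with $X_A\le c$ satisfies*

$$\lambda\ \ge\ kT_-(c)\,\big[1-Cc^{1/4}-CkT_-(c)\big] \tag{12}$$

*If $c$ is rational, there is a helical pattern with $X_A=c$ that satisfies*

$$\lambda\ \le\ kT_+(c)\,\big[1+Cc^{1/4}\big] \tag{13}$$

The proofs are given in Appendices B and C. As $k\to0$, the ratio $\lambda/k$ becomes the site-averaged mean first passage time to the acceptors, so eqs 12 and 13 also bracket the least possible value of that time.

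The two bounds are close for every rod:

$$\sigma_+(y)-\sigma_-(y)<0.011\qquad\text{for all }y>0 \tag{14}$$

For $y\ge1/2$, the zigzag pattern $\xi=1/2$ bounds the difference by $\Delta(y)\le\Delta(1/2)<0.008$.

For $y\le1$, consider the arc of the unit circle from $i$ to $e^{i\pi/3}$. Montgomery[17] proved that Gaussian lattice sums at fixed density decrease with $\xi$ and increase with $y$ in the region $0\le\xi\le1/2$, $|\tau|\ge1$. Differences of $\sigma$ are positive superpositions of differences of these sums (eq B11 with $k'\to0$), so $\sigma\le\sigma(i)$ on the arc. The images of the arc under the modular group form a connected tree,[18] which contains $i$ and points of arbitrarily small height. It therefore meets every height $y\le1$, and $\sigma_+-\sigma_{\rm hex}\le\sigma(i)-\sigma_{\rm hex}<0.011$. This proves eq 14.

The difference closes in three cases. (1) On narrow rods it is at most $\Delta(y)\simeq4e^{-4\pi y}$. (2) It is zero when $y=\sqrt3/[2(j^2+jl+l^2)]$ with $j$ and $l$ coprime, since a hexagonal pattern then fits the rod. (3) On wide rods it is $O(y)$. Indeed, the commensurate heights with $l=1$ approximate any small $y$ within a factor $1+O(y^{1/2})$, and $\sigma$ is stationary under strains of the hexagonal lattice.

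As a check, set $\kappa=1$ and insert eq 7 into eq 11, with the square and hexagonal values of $\sigma$, respectively. The mean numbers of steps are $c^{-1}[\pi^{-1}\ln c^{-1}+0.1951]$ and $c^{-1}[(\sqrt3/2\pi)\ln c^{-1}+0.2352]$. These are Montroll's values for periodic traps.[4] Equation 12 shows that on the triangular lattice no other arrangement improves either term.

## IV. Optimal AD and ABD Rods

We now vary the number of acceptors as well. Let $q^*$ be the supremum of $q$ over all periodic arrangements, and let $\Lambda_\pm=\inf_{c\le c_0}[c+kT_\pm(c)]$. For small $k$, uniformly in $R$,

$$\Lambda_-(1-Ck^{1/12})\ \le\ 1-q^*\ \le\ \Lambda_+(1+Ck^{1/12}) \tag{15}$$

To see this, note that $T_\pm\le C/c^2$. The choice $c=k^{1/3}$ then gives $\Lambda_\pm\le Ck^{1/3}$, and the right inequality follows from eq 13 at a nearly optimal rational $c$.

For the left inequality we may assume $0<X_A<2\Lambda_-$. Start from $c=X_A$ and double $c$ until $kT_-(c)\le C_1k^{1/3}$, where $C_1$ is a large constant. This occurs at $c\le Ck^{1/3}$, where the relative error in eq 12 is $O(k^{1/12})$. A doubling changes $T_-$ by a bounded factor. If any doubling was needed, we therefore still have $kT_-(c)\ge2\Lambda_-$. In every case

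$$1-q\ \ge\ (1-Ck^{1/12})\min\{X_A+kT_-(X_A),\ 2\Lambda_-\} \tag{16}$$

which proves eq 15. By eq 14, the ratio of its two sides tends to one as $k\to0$ for all circumferences. In the two limits below, eq 16 also forces the optimal fraction to be asymptotic to the stated $c^*$.

For a wide rod, we use $\sigma_{\rm hex}$ in eq 11 and put $B=e^{2\sigma_{\rm hex}}/b^2\approx0.0712/b^2$. The minimum of $c+k\ln(B/c)/(4\pi Dc)$ occurs at

$$c^*=\Big(\frac{kW}{8\pi D}\Big)^{1/2},\qquad We^W=\frac{8\pi e^2DB^2}{k} \tag{17}$$

where $W\simeq\ln(1/k)$. Provided that $y^*=1/(c^*R^2)\le1$,

$$1-q^*=2c^*\Big(1-\frac1W\Big)\Big[1+O\Big(k^{1/12}+\frac{y^*}{W}\Big)\Big] \tag{18}$$

For a narrow rod, expanding eq 9 gives

$$T_\pm=\frac{1}{12DR^2c^2}+\frac{1}{2\pi Dc}\Big[\ln\frac{R}{2\pi b}+O(e^{-2\pi y})\Big] \tag{19}$$

When $kR^4\ln^3(2+R)\to0$, the first term dominates and

$$c^*\simeq\Big(\frac{k}{6DR^2}\Big)^{1/3},\qquad 1-q^*\simeq\tfrac32c^* \tag{20}$$

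The cube-root law that ref 3 found for a chain thus extends to rods, but only for $k$ below about $R^{-4}$, up to logarithms.

For a staggered rod with 17 sites per disk, $R^2\approx334$. Inserting the rates quoted in ref 3, $k=0.016$ and $\kappa=0.37$, into eqs 7 and 17 gives about ten donors per acceptor and $y^*\approx0.03$. This points to the wide regime. The estimate is only indicative, because we have not evaluated the constant $C$.

Next, we compare the two conformations, each with its own best arrangement. In the wide limit, eq 18 gives

$$\frac{1-q^*_{\rm staggered}}{1-q^*_{\rm eclipsed}}\to\Big(\frac{D_{\rm eclipsed}}{D_{\rm staggered}}\Big)^{1/2} \tag{21}$$

For nearest-neighbor hopping this is $3^{-1/4}\approx0.76$. For Förster transfer with unit spacings, eq 2 tends to the planar lattice sums $D_{\rm eclipsed}=\zeta(2)L_{-4}(2)\approx1.507$ and $D_{\rm staggered}=\sqrt3\,\zeta(2)L_{-3}(2)\approx2.226$, where $L_{-4}$ and $L_{-3}$ are Dirichlet $L$-functions. The ratio is then 0.82.

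Lastly, consider bright bridge chromophores (B) with the donor decay rate, $k_{DB}=k_{BD}=k_{BB}=k_{DD}$, and $k_{BA}\ge k_{DA}$. This includes one of the two ABD parameter sets of ref 3. Equation 5 still applies, and it places the efficiency of any ABD arrangement between those of the AD systems with the same acceptors and capture rates $k_{DA}$ and $k_{BA}$. The leading terms of eqs 18 and 20 do not contain the capture rate. No number or placement of such bridges can therefore change the leading loss.

## V. Conclusions

The efficiency of light-harvesting rods was optimized over both the number and the positions of the acceptors, with long-range transfer and a finite capture rate retained. The findings are as follows: (1) Equation 12 limits every arrangement, and helical patterns meet this limit to leading order on every rod. (2) The uniform distribution recommended in ref 3 can be made specific: hexagonal on wide rods and zigzag on narrow rods. (3) The optimal fraction and efficiency follow eqs 17 and 18 on wide rods and eq 20 on narrow rods. (4) Staggering improves the leading term of the loss, whereas symmetric bridges improve only its corrections.

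These statements are asymptotic in the acceptor fraction and the decay rate, and they do not identify the exact optimum of a given short rod. At intermediate widths our bounds leave the small interval of eq 14. Bridges with unequal forward and backward rates fall outside eq 5 and require a separate treatment.

## Appendix A: Derivations for a Single Acceptor

Let $Lh(x)=-\sum_zw(z)\partial_zh(x)$, with symbol $\varepsilon(p)=\sum_zw(z)(1-\cos p\cdot z)$. Equation 1 gives $\varepsilon\ge p^2/C$ on the Brillouin zone. We write $\int_p$ for $\int d^2p/(2\pi)^2$ over this zone.

Regard the rates as conductances. Short together all sites outside a large disk, and pass unit current from them to the grounded origin. The voltage at $x$ is at most the effective resistance between $x$ and the origin. By comparison with the square network on $e_1,e_2$, this is at most $C\ln(2+|x|)$.[15] A subsequential limit over growing disks gives an even function $\psi\ge0$ with

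$$L\psi=-\nu,\qquad \nu(0)=1/\kappa,\qquad \nu(z)=(\kappa-1)w(z)\psi(z)\quad(z\ne0) \tag{A1}$$

The unit-current condition $\kappa\sum w\psi=1$ gives $\sum\nu=1$. A solution of $Lf=0$ with logarithmic growth is constant, so

$$\psi(x)=\int_p\frac{\hat\nu(p)}{\varepsilon(p)}(1-\cos p\cdot x) \tag{A2}$$

The moments of order $7/2$ of $w$ and $|\nu|$ are bounded. Hence $\varepsilon$ and $\hat\nu$ have three bounded derivatives, $1-\hat\nu=O(p^2)$, and

$$\frac{\hat\nu}{\varepsilon}-\frac1{Dp^2}=O(|p|^{-1/2}),\qquad \nabla\Big(\frac{\hat\nu}{\varepsilon}-\frac1{Dp^2}\Big)=O(|p|^{-3/2}) \tag{A3}$$

Fix a smooth radial cutoff $0\le\phi\le1$ that equals one for $|p|\le1$ and zero for $|p|\ge2$, and put $\phi_r(p)=\phi(rp)$ for large $r$. There is a constant $\beta$, depending only on $\phi$, such that

$$\int_p\phi_r\frac{1-\cos p\cdot x}{Dp^2}=\frac1{2\pi D}\ln\frac{|x|}{\beta r}+K_{\rm c}(x),\qquad |K_{\rm c}(x)|\le C\frac{r^3}{|x|^3} \tag{A4}$$

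Here $K_{\rm c}$ is the continuum kernel with symbol $(1-\phi_r)/(Dp^2)$, as applying $\nabla^2$ shows. For fixed $r$, eq A3 implies that $\hat\nu/\varepsilon-\phi_r/(Dp^2)$ has an integrable gradient, so its Fourier coefficients are $O(1/|x|)$. Equations A2 and A4 then give eq 6. This is the usual argument for the potential kernel,[16] with $\hat\nu$ accounting for $\kappa\neq1$.

We also use Kronecker's limit formula[19] in the following form. For a lattice $\Gamma$ of density $c$ and shape $\tau$, the zero-mean periodic Green's function of $-D\nabla^2$ is

$$G_\Gamma(x)=-\frac1{2\pi D}\ln\frac{|x|}{\ell}+o(1)\quad(x\to0),\qquad \ell=c^{-1/2}e^{\sigma(\tau)} \tag{A5}$$

## Appendix B: Derivation of Eq 12

We treat two cases together. In the *planar case*, $\Gamma$ is the hexagonal lattice of density $c$, which need not fit the rod, and $T$ is eq 11 with $\sigma_{\rm hex}$. In the *cylindrical case*, $y\ge1/2$, $\Gamma$ is the zigzag lattice, and $T$ is eq 11 with $\sigma(\frac12+iy)-\Delta(y)$. It suffices to prove eq 12 for each $T$. We may assume that $kT$ is small, since otherwise the claim is trivial. Set

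$$s=c^{-1/8},\qquad r=c^{-3/8},\qquad \delta=c^{1/4}=s^{-2}=s/r=cr^2 \tag{B1}$$

**Trial function.** Let $\Psi=\inf_{|x|\ge r}\psi=(2\pi D)^{-1}\ln(r/b)+O(1/r)$ and $\chi=\min(\psi/\Psi,1)$. On every bond, $(\partial_z\chi)^2\le\partial_z\chi\,\partial_z\psi/\Psi$. Summation by parts and the unit-current condition show that the energy of $\chi$ in the single-acceptor network is at most $1/\Psi$.

Take any periodic function $0\le g\le1$. For each acceptor $a$, take a number $m_a$, periodic in $a$, such that $g\le m_a$ within distance $r+s$ of $a$. Define

$$h(x)=\min\Big\{g(x),\ \min_{a:\,|x-a|<r}m_a\chi(x-a)\Big\} \tag{B2}$$

Then $h$ vanishes on acceptors, and $h(x)\le m_a\chi(x-a)$ whenever $|x-a|\le r+s$.

Consider a bond of length at most $s$ with $h(x)<h(x')$, so that $x'$ is a donor. Select a function that attains the minimum in eq B2 at $x$, taking the one centered at $x$ if $x$ is an acceptor. This function is at least $h$ at $x'$, so its increment bounds that of $h$. The bond has the same conductance in $E_A$ as in the energy of the selected function. These bonds therefore contribute at most $E(g)+\sum_am_a^2/\Psi$, however closely the acceptors cluster.

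A longer bond $z$ can be replaced by a path of $O(|z|)$ steps along $e_1,e_2$. By the Cauchy–Schwarz inequality, all longer bonds add a relative amount of at most $C\sum_{|z|>s}w|z|^2\le C\delta$.

Finally, $(1-h)^2-(1-g)^2\le2(g-h)$. Replacing $g$ by $h$ thus raises the decay term in eq 5 by at most

$$Ckr^2\sum_am_a\le\delta\sum_a\frac{m_a^2}{\Psi}+\frac{Cnk^2r^4\Psi}{\delta}$$

The last term is at most $CN\delta k^2T$. With $k'=k/(1+C\delta)$, eq 5 gives

$$1-\lambda\le\frac1{k'N}\Big[k'\sum(1-g)^2+E(g)+\sum_a\frac{m_a^2}\Psi\Big]+C\delta kT \tag{B3}$$

**Choice of $g$.** Let $p_t$ be the planar heat kernel with diffusion constant $D$, and let $G=\int_0^\infty e^{-k't}p_t\,dt$. To each acceptor assign a nonnegative measure $\mu_a$ that has constant density on each unit cell of the sites within $r+s$ of $a$ and vanishes elsewhere. Its support lies in a disk of radius $r'=r+s+C$. Write $|\mu_a|$ for its mass, $\mu$ for the periodic sum, and $|\mu|$ for the mass per period. Define, per period,

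$$I(\mu)=\langle\mu,G\mu\rangle+\Psi\sum_a|\mu_a|^2 \tag{B4}$$

Choose the densities to minimize $I(\mu)-2|\mu|$, a coercive problem in finitely many nonnegative variables. Varying their overall scale gives $I=|\mu|$. Increasing a single density shows that the average of $H=1-G\mu$ over any cell assigned to $a$ is at most $\Psi|\mu_a|$.

We may therefore take $m_a=\Psi|\mu_a|$ and let $g$ be the positive part of the cell average of $H$. Jensen's inequality, the bound $\int(\partial_zH)^2\le\int(z\cdot\nabla H)^2$, and eq 2 give

$$k'\sum(1-g)^2+E(g)\le\int\big[k'(1-H)^2+D|\nabla H|^2\big]=\langle\mu,G\mu\rangle$$

The bracket in eq B3 is thus at most $I=|\mu|$. Once we show that $I\ge Z|\mu|^2/(cN)$ for some $Z>0$, it follows that $|\mu|\le cN/Z$ and

$$1-\lambda\le\frac{c}{k'Z}+C\delta kT \tag{B5}$$

**Unequal currents.** We use two known results. For every centered Gaussian $\mathcal G$ on the line (ref 12, Proposition 9.6) or in the plane (ref 13, theorem on sharp Gaussian minorants), and every density $\varrho$, there is a continuous integrable function $f\le\mathcal G$ with $\hat f\ge0$, to which Poisson summation applies, such that

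$$\varrho\int f-f(0)=\sum_{\gamma\ne0}\mathcal G(\gamma)$$

The sum runs over the equally spaced lattice or the hexagonal lattice of density $\varrho$, respectively. The planar result has a computer-assisted proof and is needed only in the planar case.

In the planar case, put $P_t=p_t$ and $\theta_t=\sum_{\gamma\in\Gamma\setminus0}p_t(\gamma)$.

In the cylindrical case, put $P_t(x)=\sum_jp_t(x+jv)$ and $\theta_t=\sum_{j\ne0}P_t(jyR,R/2)$, with the axial coordinate written first. The heat kernel of a circle is smallest at the antipode, so $P_t(x_1,x_2)\ge P_t(x_1,R/2)$. The right-hand side is a Gaussian in $x_1$, to which we apply the result for the line with $\varrho=cR$.

In both cases we obtain a positive definite function $f_t$, on the plane or on the cylinder, with

$$f_t\le P_t,\qquad c\int f_t-f_t(0)=\theta_t \tag{B6}$$

Split $P_t=f_t+(P_t-f_t)$. Keep only the zero Fourier mode of the first part, and only the interaction of each $\mu_a$ with itself in the second. Every discarded term is nonnegative. Using also $f_t(0)\le P_t(0)$, we find

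$$\langle\mu,P_t\mu\rangle\ge\sum_a\langle\mu_a,P_t\mu_a\rangle+\theta_t\frac{|\mu|^2}{cN}-P_t(0)V,\qquad V=\sum_a|\mu_a|^2-\frac{|\mu|^2}{cN} \tag{B7}$$

Here $V\ge0$ because $n\le cN$.

Put $t_1=r'^2/D$ and $t_0=7t_1$. We integrate eq B7 against $e^{-k't}$ for $t\ge t_0$, and keep only the self-interactions for $t<t_0$. Let $G_{\rm s}$ be the infimum of $\int_0^\infty e^{-k't}\langle\alpha,P_t\alpha\rangle\,dt$ over probability measures $\alpha$ in a disk of radius $r'$, and let $Q(t)=e^{-k't}P_t(0)$. Then

$$I\ge Z\frac{|\mu|^2}{cN}+\Big[\Psi+G_{\rm s}-\int_{t_0}^\infty Q\,dt\Big]V,\qquad Z=\Psi+G_{\rm s}+\int_{t_0}^\infty e^{-k't}\theta_t\,dt \tag{B8}$$

The coefficient of $V$ is positive. Indeed, for $|x|\le2r'$,

$$p_t(x+jv)+p_t(x-jv)\ge2p_t(jv)\,e^{-t_1/t} \tag{B9}$$

so that $G_{\rm s}\ge\int_0^\infty Qe^{-t_1/t}dt$. Since $t^{1/2}Q(t)$ is nonincreasing in both cases,

$$G_{\rm s}-\int_{t_0}^\infty Q\,dt\ \ge\ \frac1e\int_{t_1}^{t_0}Q\,dt-\int_{t_0}^\infty Q\,\frac{t_1}{t}\,dt\ \ge\ t_1Q(t_0)\Big(\frac6e-2\Big)>0$$

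Unequal currents therefore cannot weaken the bound, and eq B5 holds with the $Z$ of eq B8.

**Evaluation of $Z$.** The function $G(x)+(2\pi D)^{-1}\ln|x|$ increases with $|x|$ from a limit $G_0$ at the origin. A probability measure in a disk of radius $r'$ has logarithmic energy at least $-\ln r'$, because the disk has capacity $r'$. In the planar case we conclude that

$$\Psi+G_{\rm s}\ge G_0-\frac{\ln b}{2\pi D}-C\delta \tag{B10}$$

In the cylindrical case, eq B9 and $e^{-t_1/t}\ge1-t_1/t$ add the term $\sum_{j\ne0}G(jv)-Cr^2/R^2$ to the right-hand side. Note that $r^2/R^2=\delta y$.

The points entering $\theta_t$ lie at distances of at least $(2c)^{-1/2}$ from the origin, while $t_0=O(c^{-3/4})$. Extending the integral in $Z$ to $t=0$ therefore changes it by less than any power of $c$. In the planar case the extended integral is $\sum_{\gamma\in\Gamma\setminus0}G(\gamma)$.

In the cylindrical case, $\theta_t$ differs from the zigzag sum only in its terms with even $j$. The Fourier series around the cylinder gives

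$$\int_0^\infty[P_t(x_1,0)-P_t(x_1,R/2)]\,dt=\frac{1}{2\pi D}\ln\coth\frac{\pi|x_1|}{R}$$

The integrand is nonnegative, so the extended integral is at least $\sum_{\gamma\in\Gamma\setminus\mathbb Zv}G(\gamma)-\Delta(y)/(2\pi D)$.

Comparing the Fourier series of $\sum_\gamma G(x+\gamma)$ and $G_\Gamma(x)$ over the reciprocal lattice $\Gamma^*$, and letting $x\to0$, gives

$$G_0+\sum_{\gamma\in\Gamma\setminus0}G(\gamma)=\frac c{k'}+\frac{\ln\ell}{2\pi D}-c\sum_{p\in\Gamma^*\setminus0}\frac{k'}{Dp^2(k'+Dp^2)} \tag{B11}$$

The sum $\sum|p|^{-4}$ is $O(c^{-2})$ in the planar case and $O(y^2c^{-2})$ in the cylindrical case. The last term of eq B11 is thus $O(ckT^2)$. Collecting terms and using eq A5,

$$Z\ge\frac c{k'}+cT(1-C\delta-CkT) \tag{B12}$$

Substitution into eq B5 yields eq 12.

## Appendix C: Derivation of Eq 13

For rational $c$, choose $\xi$ so that $\sigma(\xi+iy)\le\sigma_+(y)+c^{1/4}$ and $\Gamma$ has rational coordinates in the basis $e_1,e_2$. This is possible because the values of $\xi$ with the latter property are dense. Moving each point to a nearest site by a translation-invariant rule gives a periodic arrangement with $X_A=c$.

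In this appendix, $r=c^{-1/4}$, $d=\min(R,c^{-1/2})$, and $\mathcal R=cT_+$. Nonzero vectors of $\Gamma$ have length at least $d/C$. This is immediate for $y\ge1$, and for $y\le1$ it follows from the bound on $\sigma_+$ in Section III. A disk of radius $\rho$ therefore contains at most $C(1+\rho/d+c\rho^2)$ acceptors. Summing over the unrolled plane, we have

$$\sum_{a'\ne a}|a-a'|^{-3}\le\frac C{d^3},\qquad \sum_a\Big(1+\frac{|x-a|}r\Big)^{-3}\le C\Big(1+\frac rd\Big),\qquad \frac1{d^2}\le Cc\mathcal R \tag{C1}$$

Since $d\ge1/C$, it follows that $r^3/d^3\le Cc^{1/4}\mathcal R$.

**Trial current.** Let $U$ be the zero-mean periodic solution of $LU=c-\sum_a\nu(x-a)$, and let $h$ be the minimizer in eq 5. Multiplying by $h$ and using eq A1 gives

$$cN\lambda=\sum_{\rm DD}w\,\partial_zU\,\partial_zh+\sum_{\rm DA}w\,[\partial_zU(a)+(\kappa-1)\psi(z)]\,\partial_zh(a)$$

The sums run over donor–donor bonds and over donor–acceptor bonds $(a,a+z)$. The Cauchy–Schwarz inequality bounds the right-hand side by $[JE_A(h)]^{1/2}$, where

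$$J=\sum_{\rm DD}w(\partial_zU)^2+\kappa^{-1}\sum_{\rm DA}w\,[\partial_zU+(\kappa-1)\psi]^2$$

Because $E_A(h)\le kN\lambda$, we obtain $\lambda\le kJ/(cn)$. It remains to show that $J\le n\mathcal R(1+Cc^{1/4})$.

Put $\omega_a(z)=\partial_zU(a)-\psi(z)$. The identity

$$\kappa^{-1}(\kappa\psi+\omega)^2-(\psi+\omega)^2=(\kappa-1)\psi^2+(\kappa^{-1}-1)\omega^2$$

has no term linear in $\omega$. Moreover, $(\kappa-1)\sum w\psi^2=\sum\nu\psi=\int_p\hat\nu(1-\hat\nu)/\varepsilon$. Hence

$$J\le E(U)+n\int_p\frac{\hat\nu(1-\hat\nu)}{\varepsilon}+C\sum_{a,z}w(z)\omega_a(z)^2+\frac{Cn}{d^3} \tag{C2}$$

The last term accounts for bonds joining two acceptors.

**Short-range kernels.** We use an Ewald splitting. For $j=1,2$, let $K_j$ be the lattice kernel with symbol $(1-\phi_r)\hat\nu^j/\varepsilon$. This symbol vanishes for $|p|\le1/r$, and its third derivatives are $O(|p|^{-5})$. Therefore

$$|K_j(x)|\le C\min\{\ln r,\ r^3/|x|^3\} \tag{C3}$$

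Equation A2 can be written as

$$\psi(z)=K_1(0)-K_1(z)+\int_p\phi_r\frac{\hat\nu}{\varepsilon}(1-\cos p\cdot z) \tag{C4}$$

The last integral is $O(|z|/r)$. Letting $z\to\infty$ in eq C4 and using eqs 6, A3, and A4 determines $K_1(0)$. Since $1-\hat\nu=O(p^2)$, the result is

$$K_2(0)+\int_p\frac{\hat\nu(1-\hat\nu)}\varepsilon=K_1(0)+O(r^{-2})=\frac1{2\pi D}\ln\frac{\beta r}b+O(r^{-1}) \tag{C5}$$

**Energy of $U$.** With the structure factor $S(p)=\sum_ae^{-ip\cdot a}$ of one period,

$$E(U)=N^{-1}\sum_{p\ne0}|S(p)|^2\,\hat\nu^2/\varepsilon$$

The part weighted by $1-\phi_r$ equals $n[K_2(0)+O(r^3/d^3)]$ by eqs C1 and C3. In the part weighted by $\phi_r$, we have $\hat\nu^2/\varepsilon\le(1+C/r)/(Dp^2)$.

For the structure factor $S_\Gamma$ of the unrounded points, Poisson summation with eqs A4 and A5 gives

$$\frac1N\sum_{p\ne0}\phi_r\frac{|S_\Gamma|^2}{Dp^2}=n\Big[\frac1{2\pi D}\ln\frac\ell{\beta r}+O\Big(\frac{r^3}{d^3}\Big)\Big]\le Cn\mathcal R \tag{C6}$$

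Rounding changes the charge distribution by the divergence of unit currents along segments of bounded length. The real-space kernel of $\phi_r$ is bounded by $Cr^{-2}(1+|x|/r)^{-3}$. By eq C1, the left-hand side of eq C6 with $S-S_\Gamma$ in place of $S_\Gamma$ is at most $Cn(1+r/d)/r^2\le Cnc^{1/2}\mathcal R$. The triangle inequality now gives

$$E(U)\le n\Big[K_2(0)+\frac1{2\pi D}\ln\frac\ell{\beta r}+Cc^{1/4}\mathcal R\Big]\le Cn\mathcal R \tag{C7}$$

**Remainder.** Write $U=U_{\rm low}-\sum_{a'}K_1(x-a')$, where $U_{\rm low}$ is $U$ filtered by $\phi_r$. The Cauchy–Schwarz inequality and eq C1 give

$$\sum_{a,z}w\,[\partial_zU_{\rm low}(a)]^2\le C\,\frac{1+r/d}{r^2}\,E(U)\le Cnc^{1/4}\mathcal R$$

Equations C1 and C3 also give

$$\sum_{a'\ne a}|K_1(a+z-a')|\le C\,\frac{r+|z|}{d}\ln r$$

Here the first estimate in eq C1 is used when $r+|z|$ is below a small multiple of $d$, and the second is used otherwise. By eq C4, the term $a'=a$ cancels $\psi(z)$ in $\omega_a(z)$ up to $O(|z|/r)$. Consequently,

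$$\sum_{a,z}w\,\omega_a^2\le Cn\Big[c^{1/4}\mathcal R+\frac1{r^2}+\frac{r^2\ln^2r}{d^2}\Big]\le Cnc^{1/4}\mathcal R \tag{C8}$$

When eqs C5, C7, and C8 are inserted into eq C2, the cutoff length $\beta r$ cancels:

$$\frac Jn\le\frac1{2\pi D}\ln\frac\ell b+Cc^{1/4}\mathcal R\le\mathcal R(1+Cc^{1/4}) \tag{C9}$$

This proves eq 13.

## References and Notes

(1) Miller, R. A.; Presley, A. D.; Francis, M. B. *J. Am. Chem. Soc.* **2007**, *129*, 3104.

(2) Ma, Y.-Z.; Miller, R. A.; Fleming, G. R.; Francis, M. B. *J. Phys. Chem. B* **2008**, *112*, 6887.

(3) Kim, J.-H.; Cao, J. *J. Phys. Chem. B* **2010**, *114*, 16189; arXiv:1010.4903.

(4) Montroll, E. W. *J. Math. Phys.* **1969**, *10*, 753.

(5) Lohmar, I.; Krug, J. *J. Stat. Phys.* **2009**, *134*, 307.

(6) Chuang, C.; Lee, C. K.; Moix, J. M.; Knoester, J.; Cao, J. *Phys. Rev. Lett.* **2016**, *116*, 196803.

(7) Sarovar, M.; Whaley, K. B. *New J. Phys.* **2013**, *15*, 013030.

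(8) Kolokolnikov, T.; Titcombe, M. S.; Ward, M. J. *Eur. J. Appl. Math.* **2005**, *16*, 161.

(9) Paquin-Lefebvre, F.; Iyaniwura, S.; Ward, M. J. *Eur. J. Appl. Math.* **2022**, *33*, 646.

(10) Grebenkov, D. S.; Kolokolnikov, T. Minimizing capture time with many small traps in heterogeneous media. arXiv:2609.39990, 2026.

(11) Levitov, L. S. *Phys. Rev. Lett.* **1991**, *66*, 224. For the role of the modular group and the $\eta$ function, see also arXiv:2101.02652 and arXiv:2310.05580.

(12) Cohn, H.; Kumar, A. *J. Am. Math. Soc.* **2007**, *20*, 99.

(13) OpenAI. An atomic certificate for triangular-lattice universal optimality. Preprint, September 26, 2026; github.com/openai/math.

(14) Muratov, C. B.; Simon, T. M. Wigner crystallization in the plane. arXiv:2612.00414, 2026.

(15) Lyons, R.; Peres, Y. *Probability on Trees and Networks*; Cambridge University Press, 2016; Chapter 2.

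(16) Spitzer, F. *Principles of Random Walk*, 2nd ed.; Springer, 1976. Fukai, Y.; Uchiyama, K. *Ann. Probab.* **1996**, *24*, 1979.

(17) Montgomery, H. L. *Glasgow Math. J.* **1988**, *30*, 75.

(18) Serre, J.-P. *Trees*; Springer, 1980; Section I.4.2.

(19) Lang, S. *Elliptic Functions*, 2nd ed.; Springer, 1987; Chapter 20.
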